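\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bX}{\bm X}
\newcommand{\bG}{\bm G}
\newcommand{\bV}{\bm V}
\newcommand{\bI}{\bm I}
\newcommand{\bb}{\bm b}
\newcommand{\bff}{\bm f}
\newcommand{\bh}{\bm h}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
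\newcommand{\bz}{\bm z}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bdelta}{\bm\delta}
\newcommand{\beps}{\bm\epsilon}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bSigma}{\bm\Sigma}

\title{Error estimation for unregularized robust M-estimators:\\
a short proof by one random projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec and Koriyama proved that the out-of-sample error of an unregularized
robust M-estimator can be estimated consistently from the data, when the design
is Gaussian, the noise is possibly heavy-tailed and $p/n\to\gamma\in(0,1)$.
We give a short, self-contained proof of their theorem. We project the
estimation error on one independent Gaussian vector and normalize. Given the
data, the result is exactly normal, with variance equal to the ratio of the
error to its estimate. A leave-one-column-out expansion shows that it is also
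asymptotically standard normal, so the ratio tends to one. The proof uses no
Ridge smoothing, no derivative of the estimator, no Gaussian min-max theorem and
no fixed-point equations. It also dispenses with one of the original assumptions
on the loss.
\end{abstract}

\noindent\textbf{Keywords:} Robust regression, Huber loss, proportional regime,
risk estimation, random projection, second order Stein formula.

\section{Introduction}\label{sec:intro}

Since \citet{huber1964}, a standard way to protect an estimator from
heavy-tailed noise has been to minimize a convex loss whose derivative is
bounded. When the number of features is comparable to the sample size, the
error of such an estimator no longer vanishes, and its size depends on the loss
\citep{elkaroui2013,donoho2016}. To choose a loss, one therefore needs to
estimate this error from the data.

We work in the linear model $\by=\bX\bbeta^\star+\beps$, where the rows $\bx_i$
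of $\bX\in\R^{n\times p}$ are i.i.d.\ $\N(\bm0,\bSigma)$ and
$p/n\to\gamma\in(0,1)$. For a convex loss $\rho$ with derivative $\psi$, the
M-estimator and its out-of-sample error are
\begin{equation}\label{eq:est}
\hat\bbeta\in\argmin_{\bbeta\in\R^p}\sum_{i=1}^n\rho(y_i-\bx_i^\top\bbeta),
\qquad
R=\|\bSigma^{1/2}(\hat\bbeta-\bbeta^\star)\|^2 .
\end{equation}
The main example is the Huber loss, for which $\psi(x)=\max(-1,\min(x,1))$.

\subsection{Results at a glance}

The main result of \citet[Theorem 1]{bk2025} is that $R=\hat R+o_P(1)$ for the
observable quantity
\begin{equation}\label{eq:Rhat}
\hat R=\frac{p\,\|\bpsi\|^2}{\tr[\bV]^2},
\qquad
\bpsi=\psi(\by-\bX\hat\bbeta)\in\R^n,
\qquad
\bV=\frac{\partial\bpsi}{\partial\by}\in\R^{n\times n}.
\end{equation}
Our contribution is a short proof of this result at full strength
(Theorem~\ref{th:main}). Beyond textbook probability and calculus, the only
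fact we quote without proof is the usual bound on the operator norm of a
Gaussian matrix.

The proof gives two small improvements. It does not need the curvature
condition imposed on the loss in the original statement. It also lets the smooth
component of the noise have any vanishing amplitude $\sigma_n\gg n^{-1/2}$,
where $\sigma_n\ge n^{-1/8}$ was required before (Proposition~\ref{prop:vanish}).

\subsection{Related work}

The limit of $R$ is described by a system of two nonlinear equations
\citep{elkaroui2013,donoho2016,thrampoulidis2018}. This system involves the
unknown law of the noise. Observable estimates of the type \eqref{eq:Rhat} were
developed for penalized estimators by \citet{bellec2023} and \citet{shen2022}.
Without a penalty, \citet{bellec2022obs} and \citet{bk2024} treat twice
continuously differentiable losses with $\rho''>0$, which excludes the Huber
loss.

To cover that loss, \citet{bk2025} add a vanishing Ridge penalty. They analyze
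the penalized estimator with the derivative formulae of \citet{shen2022} and a
chi-square type inequality of \citet{bellec2023}. They then remove the penalty
using the Gaussian min-max analysis of \citet{thrampoulidis2018}, the existence
and uniqueness theorem of \citet{bk2023} for the nonlinear system, a comparison
of the two Jacobians, and a lower bound on $\tr[\bV]$. Ridge smoothing is also
the route taken for penalties that are not strongly convex by
\citet{koriyama2024}. We know of no other proof that covers the unregularized
Huber estimator.

Several ingredients below are borrowed. Leaving out one column, and exploiting
rotational invariance, go back to \citet{elkaroui2013}; see
\citet{elkaroui2018} for a rigorous version with a Ridge penalty. For strongly
convex penalties, \citet{bsz2022} proved asymptotic normality of debiased
coordinates normalized by $\tr[\bV]/\|\bpsi\|$. The second order Stein formula
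is due to \citet{bz2021}, and the idea of applying it to the noise in order to
compare the traces of two Jacobians is that of \citet{bk2025}. Linearizing a
score at fixed points and then uniformly is classical \citep{jureckova1977}.
Recovering the norm of a vector from the law of its random projection, by a
Laplace transform, appears in the converse by \citet{dumbgen2011} to the theorem
of \citet{diaconis1984}. Our a priori bounds use the standard net argument for
estimates of the type of \citet{kashin1977}. What is new is the way these pieces
are combined, which we now describe.

\subsection{Analysis of a single random direction}

Let $\bh=\bSigma^{1/2}(\hat\bbeta-\bbeta^\star)$, and draw
$\bv\sim\N(\bm0,\bI_p)$ independently of the data. We compute the law of
\begin{equation}\label{eq:T}
T=\frac{\tr[\bV]}{\sqrt p\,\|\bpsi\|}\;\bv^\top\bh
\end{equation}
in two ways.
\begin{enumerate}
\item[(I)] Given the data, $T$ is exactly $\N(0,R/\hat R)$.
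\item[(II)] Given $\bv$, the projection $\bv^\top\bh$ is a multiple of a single
regression coefficient. Leaving out the corresponding column shows that $T$ is
asymptotically $\N(0,1)$.
\end{enumerate}
A scale mixture of centered normal laws can approach $\N(0,1)$ only if the
mixing variance approaches $1$. Hence $R/\hat R\to1$, and there is no need to
identify the limit of $R$, of $\|\bpsi\|^2/n$ or of $\tr[\bV]/n$.

The usual obstacle in (II) is that the derivative of $\hat\bbeta$ with respect
to the design involves the inverse Hessian of the objective. Controlling this
inverse is the purpose of the Ridge penalty. We avoid it by freezing the
coefficient of the left-out column at a deterministic value. The column then
acts as a shift of the response, and $\bpsi$ is $1$-Lipschitz in the response
however flat the loss may be.

\subsection{Organization}

Section~\ref{sec:ofs} states the results. Section~\ref{sec:outline} states four
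lemmas and deduces Theorem~\ref{th:main} from them. The lemmas are proved in
Appendix~\ref{app:lemmas}, and the two complements to the theorem in
Appendix~\ref{app:extra}.

\subsection{Notation}

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean and $\ell_1$ norms, and
$\|\cdot\|_{op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Scalar
functions act on vectors entry by entry. A Lipschitz map $\bff:\R^n\to\R^n$ has
a Jacobian $\nabla\bff$ almost everywhere by Rademacher's theorem, and
$\dv\bff=\tr[\nabla\bff]$. The arrows $\to^p$ and $\to^d$ denote convergence in
probability and in distribution, and $O_P$, $o_P$ have their usual meaning.
``With high probability'' means with probability tending to one. Constants never
depend on $n$.

\section{Estimation of the out-of-sample error}\label{sec:ofs}

Throughout, $\beps$ has i.i.d.\ entries and is independent of $\bX$, the vector
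$\bbeta^\star$ is arbitrary, and $\hat\bbeta$ is any measurable choice of
minimizer in \eqref{eq:est}. As in the original proof, $\bSigma$ is invertible;
otherwise $p$ has to be replaced by the rank of $\bSigma$ everywhere.

\begin{assumption}\label{as:loss}
The loss $\rho$ is convex and differentiable, and $0$ is its only minimizer. Its
derivative $\psi$ is $1$-Lipschitz, and $L:=\sup|\psi|<\infty$.
\end{assumption}

\begin{assumption}\label{as:noise}
The noise is $\beps=\bz+\bdelta$, where $\bz$ and $\bdelta$ are independent and
each has i.i.d.\ entries. The law of $\delta_1$ is arbitrary. The law of $z_1$
has a density $e^{-\phi}$, with $\phi\in C^2(\R)$ and
$\kappa:=\sup|\phi''|<\infty$.
\end{assumption}

These are Assumptions 1 and 2 of \citet{bk2025}, without their condition that
$\psi^2/L^2+\psi'$ be bounded away from zero. For instance,
$\psi(x)=\frac12\sign(x)\min(x^2,1)$ is now allowed. No moment of the noise is
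assumed to be finite.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:loss} and~\ref{as:noise} hold, and let
$p/n\to\gamma\in(0,1)$. Then $\bV$ exists almost surely, $\tr[\bV]\neq0$ with
high probability, $R=O_P(1)$ and $\hat R/R\to^p1$. In particular,
\[
\|\bSigma^{1/2}(\hat\bbeta-\bbeta^\star)\|^2
=\frac{p\,\|\psi(\by-\bX\hat\bbeta)\|^2}{\tr[\bV]^2}+o_P(1).
\]
\end{theorem}

The smooth component of the noise may be small.

\begin{proposition}\label{prop:vanish}
Theorem~\ref{th:main} remains true for $\beps=\sigma_n\bz+\bdelta$, where $\bz$
and $\bdelta$ are as in Assumption~\ref{as:noise}, $\PP(\delta_1\ne0)>0$,
$\sigma_n\to0$ and $\sqrt n\,\sigma_n\to\infty$.
\end{proposition}

This should be compared with Proposition 1 of \citet{bk2025}, which assumes
$\sigma_n\ge n^{-1/8}$. The condition $\PP(\delta_1\neq0)>0$ is not listed
there, but it is a hypothesis of the existence theorem on which that proof
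relies. The application to choosing a loss follows at once.

\begin{corollary}\label{cor:select}
Consider a fixed finite family of losses $\rho_k$ satisfying
Assumption~\ref{as:loss}, with errors $R_k$ and estimates $\hat R_k$. Let the
noise be as in Theorem~\ref{th:main} or Proposition~\ref{prop:vanish}. If
$\hat k$ minimizes $\hat R_k$, then $R_{\hat k}=\min_kR_k+o_P(1)$.
\end{corollary}

We do not revisit the further application in \citet{bk2025} to tuning over an
interval of scale parameters, which is stated in terms of the nonlinear system.

\section{Outline of the proof}\label{sec:outline}

Put $\bG=\bX\bSigma^{-1/2}$ and $\bh=\bSigma^{1/2}(\hat\bbeta-\bbeta^\star)$.
The matrix $\bG$ has i.i.d.\ $\N(0,1)$ entries and is independent of
$(\bz,\bdelta)$. We have
\begin{equation}\label{eq:kkt}
R=\|\bh\|^2,\qquad \bpsi=\psi(\beps-\bG\bh),\qquad \bG^\top\bpsi=\bm0,
\end{equation}
the last identity being the optimality condition in \eqref{eq:est}.
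Assumptions~\ref{as:loss} and~\ref{as:noise} are in force in this section and in
Appendix~\ref{app:lemmas}.

\subsection{Differentiability in the response}

The first lemma is a known consequence of monotonicity
\citep[Proposition 4.1]{bellec2023}.

\begin{lemma}\label{lm:lip}
Let $E$ be a linear subspace of $\R^n$. For every $\by\in\R^n$ there is
$\bff\in E$ with $\psi(\by-\bff)\perp E$. The vector
$\Psi_E(\by):=\psi(\by-\bff)$ is the same for all such $\bff$, and the map
$\Psi_E$ is $1$-Lipschitz.
\end{lemma}

From now on $E$ is the column space of $\bG$, which is also that of $\bX$. The
map $\Psi_E$ is invariant under translations by elements of $E$, so
\[
\bpsi=\Psi_E(\beps),\qquad \bV=\nabla\Psi_E(\beps).
\]
Since $\beps$ has a density and is independent of $\bG$, the Jacobian $\bV$
exists almost surely, and $|\tr[\bV]|\le n$. We handle such traces with the
following form of the second order Stein formula of \citet{bz2021}.

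\begin{lemma}\label{lm:stein}
Let $\bz$ be as in Assumption~\ref{as:noise} and let $\bff:\R^n\to\R^n$ be
$\ell$-Lipschitz. Then
\[
\E\Bigl[\bigl(\phi'(\bz)^\top\bff(\bz)-\dv\bff(\bz)\bigr)^2\Bigr]
\le\kappa\E\|\bff(\bz)\|^2+n\ell^2 .
\]
\end{lemma}

The lemma applies in particular to a standard normal vector, for which
$\phi'(\bz)=\bz$ and $\kappa=1$. With $n=1$ and $\bff\equiv1$ it gives
$\E[\phi'(z_1)^2]\le\kappa$. Since $\inf e^{-\phi}=0$, it follows that
\begin{equation}\label{eq:fisher}
\|\phi'(\bz)\|=O_P(\sqrt n),
\qquad
\sup e^{-\phi}\le\int|\phi'|e^{-\phi}\le\sqrt\kappa .
\end{equation}

\subsection{A priori bounds}

Only the orders of magnitude of $\bh$ and $\bpsi$ are needed.

\begin{lemma}\label{lm:apriori}
There are constants $M,m>0$ such that $\|\bh\|\le M$ and $\|\bpsi\|\ge m\sqrt n$
with high probability.
\end{lemma}

\subsection{Leaving out a random direction}

Let $\bv\sim\N(\bm0,\bI_p)$ be independent of $(\bG,\bz,\bdelta)$, and set
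\[
\bu=\bv/\|\bv\|,\qquad \bw=\bG\bu,\qquad \bG_0=\bG(\bI_p-\bu\bu^\top).
\]
Given $\bv$, the Gaussian arrays $\bw$ and $\bG_0$ are uncorrelated, and $\bw$ is
standard normal. Thus $\bw\sim\N(\bm0,\bI_n)$ is independent of $(\bG_0,\beps)$.
Let $E_0\subset E$ be the column space of $\bG_0$, and let
$\bpsi_0=\Psi_{E_0}(\beps)$. This is the analogue of $\bpsi$ for the fit without
the column $\bw$, and it is independent of $\bw$. The next lemma is the core of
the proof.

\begin{lemma}\label{lm:linear}
We have $\|\bpsi_0-\bpsi\|=O_P(1)$ and
$\;\tr[\bV]\,\bu^\top\bh=\bw^\top\bpsi_0+o_P(\sqrt n)$.
\end{lemma}

\subsection{Back to the out-of-sample error}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define $T$ by \eqref{eq:T} and put
\[
Q=\frac{\tr[\bV]^2\,\|\bh\|^2}{p\,\|\bpsi\|^2},
\]
with $T=Q=0$ on the event $\bpsi=\bm0$, whose probability tends to zero. By
Lemmas~\ref{lm:apriori} and~\ref{lm:linear}, $\|\bpsi_0\|/\|\bpsi\|\to^p1$ and
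\[
T=\frac{\|\bv\|}{\sqrt p}
\left(\frac{\|\bpsi_0\|}{\|\bpsi\|}\cdot\frac{\bw^\top\bpsi_0}{\|\bpsi_0\|}
+o_P(1)\right).
\]
Given $\bpsi_0\neq\bm0$, the variable $\bw^\top\bpsi_0/\|\bpsi_0\|$ is standard
normal. Also $\|\bv\|/\sqrt p\to^p1$. Therefore $T\to^d\N(0,1)$.

On the other hand, $\bv$ is independent of the data, so given the data
$T\sim\N(0,Q)$. Hence, for every $t\in\R$,
\[
\E\bigl[e^{-t^2Q/2}\bigr]=\E\bigl[e^{\mathrm{i}tT}\bigr]\longrightarrow e^{-t^2/2}.
\]
Taking $t^2=2$ and $t^2=4$ gives $\E[(e^{-Q}-e^{-1})^2]\to0$, so $Q\to^p1$. In
particular $\tr[\bV]\neq0$ and $R>0$ with high probability, and then
$\hat R/R=1/Q$. Finally, $R\le M^2$ with high probability, so
$\hat R-R=R\,(1/Q-1)=o_P(1)$.
\end{proof}

\appendix
\section*{SUPPLEMENT}

\section{Proofs for Section~\ref{sec:outline}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lm:lip}}

A convex function on $\R$ with a unique minimizer is coercive. So
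$\bff\mapsto\sum_i\rho(y_i-f_i)$ attains its minimum over $E$, and a minimizer
satisfies $\psi(\by-\bff)\perp E$. Now let $\bff,\tilde\bff\in E$ have this
property for $\by,\tilde\by$ respectively, and put
$\bm d=\psi(\by-\bff)-\psi(\tilde\by-\tilde\bff)$. Since $\psi$ is nondecreasing
and $1$-Lipschitz, and $\bm d\perp E$,
\[
\|\bm d\|^2\le\bm d^\top\bigl((\by-\bff)-(\tilde\by-\tilde\bff)\bigr)
=\bm d^\top(\by-\tilde\by).
\]
Thus $\|\bm d\|\le\|\by-\tilde\by\|$, which gives both uniqueness and the
Lipschitz property. \qed

\subsection{Proof of Lemma~\ref{lm:stein}}

We recall the argument of \citet[Section 2.4]{bz2021}. Write
$D\bff=\phi'(\bz)^\top\bff-\dv\bff$. If $\bff$ is smooth with compact support,
integration by parts gives $\E[g\,D\bff]=\E[\bff^\top\nabla g]$ for every
$g\in C^1(\R^n)$. Moreover
$\partial_j(D\bff)=\phi''(z_j)f_j+D(\partial_j\bff)$. Integrating by parts
twice,
\begin{align*}
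\E[(D\bff)^2]
&=\sum_j\E\bigl[\phi''(z_j)f_j^2+f_j\,D(\partial_j\bff)\bigr]\\
&=\E\Bigl[\sum_j\phi''(z_j)f_j^2+\sum_{i,j}\partial_jf_i\,\partial_if_j\Bigr]
\le\E\bigl[\kappa\|\bff\|^2+\|\nabla\bff\|_F^2\bigr].
\end{align*}
Now let $\bff$ be $\ell$-Lipschitz; we may assume $\E\|\bff\|^2<\infty$. Apply
the inequality to $\bff_k=\chi(\cdot/k)\,(\bff*\eta_k)$, where $\chi$ is a smooth
compactly supported function equal to $1$ near the origin and $\eta_k$ is a
standard mollifier of radius $1/k$. Almost everywhere, $\bff_k\to\bff$ and
$\nabla\bff_k\to\nabla\bff$, and
$\|\bff_k\|+\|\nabla\bff_k\|_F\le C(1+\|\bff\|)$ with $C$ independent of $k$.
Fatou's lemma on the left and dominated convergence on the right extend the
inequality to $\bff$. Finally, $\|\nabla\bff\|_F^2\le n\ell^2$. \qed

\subsection{Proof of Lemma~\ref{lm:apriori}}\label{app:apriori}

For $t>0$ we have $\PP(\|\bG\|_{op}>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$
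\citep[Theorem II.13]{davidson2001}. We may therefore work on the event
$\|\bG\|_{op}\le3\sqrt n$. Call a vector of $\R^n$ \emph{$c$-spread} if at least
$cn$ of its entries exceed $c$ in absolute value. Both bounds come from the
following fact.

\begin{lemma}\label{lm:net}
Let $M,B>0$ be constants, let $S\subset\{\bb\in\R^p:\|\bb\|\le M\}$ be
deterministic, and let $\bxi\in\R^n$ have i.i.d.\ entries and be independent of
$\bG$. Suppose that, for each $\bb\in S$, the entries of $\bxi-\bG\bb$ have a
density bounded by $B$. Then there is $c=c(\gamma,M,B)>0$ such that, with high
probability, $\bxi-\bG\bb$ is $c$-spread for all $\bb\in S$.
\end{lemma}

\begin{proof}
Put $\theta=(1-\gamma)/4$, so that $1-2\theta>\gamma$. For $0<s<1/(4B)$, take a
net $S'\subset S$ of mesh $s\sqrt\theta/3$ with at most
$(1+6M/(s\sqrt\theta))^p$ points. For fixed $\bb'$, the entries of
$\bxi-\bG\bb'$ are independent, and each lies in $[-2s,2s]$ with probability at
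most $4Bs$. The probability that, for some $\bb'\in S'$, at least $(1-2\theta)n$
of them do so is therefore at most
\[
\Bigl(1+\frac{6M}{s\sqrt\theta}\Bigr)^p\,2^n\,(4Bs)^{(1-2\theta)n}.
\]
Since $1-2\theta>\gamma$, this tends to zero if $s$ is a small enough constant.
So with high probability, for every $\bb'\in S'$, more than $2\theta n$ entries
of $\bxi-\bG\bb'$ exceed $2s$ in absolute value. Given $\bb\in S$, its nearest
point $\bb'\in S'$ satisfies $\|\bG(\bb-\bb')\|^2\le s^2\theta n$, so at most
$\theta n$ entries of $\bG(\bb-\bb')$ exceed $s$ in absolute value. Hence
$\bxi-\bG\bb$ is $\min(s,\theta)$-spread.
\end{proof}

For $t>0$ let $a(t)=\min\{\psi(t),-\psi(-t)\}$. Since $\psi$ is nondecreasing
and vanishes only at $0$, we have $0<a(t)\le L$, and $|\psi(x)|\ge a(t)$ whenever
$|x|\ge t$.

\paragraph{Upper bound on $\|\bh\|$.}
Apply Lemma~\ref{lm:net} with $\bxi=\bm0$, $B=1$ and $S$ the unit sphere. It
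gives $c>0$ such that, with high probability, $\|\bG\bb\|_1\ge c^2n\|\bb\|$ for
all $\bb\in\R^p$. Next, for $K>0$ and $e,x\in\R$,
\[
-x\,\psi(e-x)\ \ge\ a(1)|x|-2L(K+1)-2L|x|\,\bm1\{|e|>K\}.
\]
Indeed, the left side is at least $a(1)|x|$ if $|e|\le K$ and $|x|\ge K+1$, and
it is always at least $-L|x|\ge a(1)|x|-2L|x|$. Take $e=\epsilon_i$ and
$x=(\bG\bh)_i$, and sum over $i$. The left sides add up to
$-\bh^\top\bG^\top\bpsi=0$. With $N_K=\#\{i:|\epsilon_i|>K\}$, the
Cauchy--Schwarz inequality gives
\[
a(1)c^2n\|\bh\|\le a(1)\|\bG\bh\|_1\le2L(K+1)n+6L\sqrt{nN_K}\,\|\bh\| .
\]
By the law of large numbers, we can fix $K$ so that
$6L\sqrt{N_K/n}\le a(1)c^2/2$ with high probability. Then
$\|\bh\|\le M:=4L(K+1)/(a(1)c^2)$.

\paragraph{Lower bound on $\|\bpsi\|$.}
For each $\bb$, the entries of $\beps-\bG\bb=\bz+(\bdelta-\bG\bb)$ have a density
bounded by $\sqrt\kappa$, by \eqref{eq:fisher}. Apply Lemma~\ref{lm:net} with
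$\bxi=\beps$ and $S$ the ball of radius $M$. It gives $c'>0$ such that
$\beps-\bG\bh$ is $c'$-spread with high probability. On this event
$\|\bpsi\|^2\ge c'a(c')^2n$. \qed

\subsection{Proof of Lemma~\ref{lm:linear}}\label{app:linear}

For $s\in\R$ define
\[
\bpsi(s)=\Psi_{E_0}\Bigl(\beps-\frac{s\bw}{\sqrt n}\Bigr),
\qquad
\Delta(s)=\frac{\bw^\top(\bpsi_0-\bpsi(s))}{\sqrt n}-s\,\frac{\tr[\bV]}n,
\]
and put $\hat s=\sqrt n\,\bu^\top\bh$. Given the data, $\hat s^2$ has mean
$n\|\bh\|^2/p$, so $\hat s=O_P(1)$ by Lemma~\ref{lm:apriori}. We have
$\bG\bh=\hat s\bw/\sqrt n+\bG_0\bh$ with $\bG_0\bh\in E_0$, and $\bpsi\perp E_0$
by \eqref{eq:kkt}. The definition of $\Psi_{E_0}$ thus gives
$\bpsi=\bpsi(\hat s)$. By Lemma~\ref{lm:lip}, for each fixed $s$,
\begin{equation}\label{eq:close}
\|\bpsi(s)-\bpsi\|\le|s-\hat s|\,\|\bw\|/\sqrt n=O_P(1).
\end{equation}
The case $s=0$ is the first claim. Since $\bw^\top\bpsi(\hat s)=\bw^\top\bpsi=0$,
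the second claim is equivalent to $\Delta(\hat s)=o_P(1)$.

Fix $s\neq0$, and let $\bV(s)=\nabla\Psi_{E_0}(\beps-s\bw/\sqrt n)$. This exists
almost surely, because $\beps$ has a density and is independent of $(\bG,\bv)$.

\paragraph{Step 1: Stein's formula in the column.}
Condition on $(\bG_0,\beps)$. The map $\bw\mapsto\bpsi_0-\bpsi(s)$ is
$(|s|/\sqrt n)$-Lipschitz, vanishes at the origin, and has divergence
$s\tr[\bV(s)]/\sqrt n$. Lemma~\ref{lm:stein}, for the standard normal vector
$\bw$, gives
\begin{equation}\label{eq:step1}
\E\Bigl[\Bigl(\bw^\top(\bpsi_0-\bpsi(s))-\frac{s\tr[\bV(s)]}{\sqrt n}\Bigr)^2\Bigr]
\le2s^2 .
\end{equation}

\paragraph{Step 2: Stein's formula in the noise.}
Condition on $(\bG,\bv,\bdelta)$. The map
\[
\bz\mapsto\bpsi(s)-\bpsi
=\Psi_{E_0}\Bigl(\bz+\bdelta-\frac{s\bw}{\sqrt n}\Bigr)-\Psi_E(\bz+\bdelta)
\]
is $2$-Lipschitz, has norm at most $2L\sqrt n$, and has divergence
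$\tr[\bV(s)]-\tr[\bV]$. Lemma~\ref{lm:stein} bounds the mean square difference
between this divergence and $\phi'(\bz)^\top(\bpsi(s)-\bpsi)$ by
$4(\kappa L^2+1)n$. By \eqref{eq:fisher} and \eqref{eq:close},
\begin{equation}\label{eq:step2}
\bigl|\tr[\bV(s)]-\tr[\bV]\bigr|
\le\|\phi'(\bz)\|\,\|\bpsi(s)-\bpsi\|+O_P(\sqrt n)=O_P(\sqrt n).
\end{equation}

\paragraph{Step 3: from fixed $s$ to $\hat s$.}
By \eqref{eq:step1} and \eqref{eq:step2}, $\Delta(s)=o_P(1)$ for every fixed
$s\ne0$, and $\Delta(0)=0$. The function $\Delta$ is Lipschitz with constant
$\|\bw\|^2/n+1$, which is at most $3$ with high probability. Covering $[-A,A]$ by
a finite grid of arbitrarily small mesh, we get
$\sup_{|s|\le A}|\Delta(s)|=o_P(1)$ for every constant $A$. Since
$\hat s=O_P(1)$, it follows that $\Delta(\hat s)=o_P(1)$. \qed

\section{Proofs for Section~\ref{sec:ofs}}\label{app:extra}

\subsection{Proof of Proposition~\ref{prop:vanish}}

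The noise still has a density. Apart from this, its law was used in three
places.

\emph{The choice of $K$ in Section~\ref{app:apriori}.} For large $n$ we have
$|\epsilon_i|\le|z_i|+|\delta_i|$, so $K$ can again be chosen independently of
$n$, and $\|\bh\|\le M$ with high probability.

\emph{The lower bound on $\|\bpsi\|$.} Choose $\tau>0$ with
$\PP(|\delta_1|>3\tau)>2\tau$. Then $\liminf_n\PP(|\epsilon_1|>2\tau)>2\tau$, so
$\beps$ is $2\tau$-spread with high probability by Chebyshev's inequality. Put
$r=\tau^{3/2}/3$. If $\|\bb\|\le r$, then $\|\bG\bb\|^2\le\tau^3n$, so at most
$\tau n$ entries of $\bG\bb$ exceed $\tau$ in absolute value, and $\beps-\bG\bb$
is $\tau$-spread. On the set $r\le\|\bb\|\le M$, Lemma~\ref{lm:net} applies with
$B=1/r$, because $\bG\bb$ has $\N(0,\|\bb\|^2)$ entries and is independent of
$\beps$. So $\beps-\bG\bh$ is $c'$-spread with high probability for some constant
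$c'>0$, and we conclude as before.

\emph{Step 2 in Section~\ref{app:linear}.} Apply Lemma~\ref{lm:stein} to
$\bz\mapsto(\bpsi(s)-\bpsi)/\sigma_n$. This map is $2$-Lipschitz, has norm at
most $2L\sqrt n/\sigma_n$, and has divergence $\tr[\bV(s)]-\tr[\bV]$. The bound
in \eqref{eq:step2} becomes $O_P(\sqrt n/\sigma_n)=o_P(n)$, which is all that
Step 3 needs. \qed

\subsection{Proof of Corollary~\ref{cor:select}}

By the definition of $\hat k$,
$0\le R_{\hat k}-\min_kR_k\le2\max_k|\hat R_k-R_k|$. The right side is $o_P(1)$
by Theorem~\ref{th:main} or Proposition~\ref{prop:vanish}, since the family is
finite. \qed

\end{document}
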